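\documentclass[11pt]{amsart}
\usepackage{lmodern}
\usepackage{amsmath, amsthm, amssymb, amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\BC}{{\mathbb{C}}}
\newcommand{\BQ}{{\mathbb{Q}}}
\newcommand{\BR}{{\mathbb{R}}}
\newcommand{\CG}{{\mathcal G}}
\newcommand{\CH}{{\mathcal H}}
\newcommand{\CK}{{\mathcal K}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CN}{{\mathcal N}}
\newcommand{\CP}{{\mathcal P}}
\newcommand{\Ft}{{\mathfrak t}}
\newcommand{\Fr}{{\mathfrak r}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\IH}{\mathit{IH}}
\newcommand{\MHS}{\mathrm{MHS}}
\newcommand{\MHM}{\mathrm{MHM}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\rat}{rat}
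\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Tot}{Tot}

\begin{document}
\title{The P=W conjecture for acyclic cluster varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Zhang's $P=W$ and $PI=WI$ conjectures for all acyclic cluster varieties, with no assumption on the dimension, the rank, or the singularities. In particular, both conjectures hold for every cluster variety of finite type. For the proof, we construct a Lagrangian torus fibration, lift its direct image complexes to finite diagrams of mixed Hodge complexes, and show that the weight graded pieces are shifted perverse sheaves. As a consequence, these direct images split into their perverse cohomology sheaves, although the fibration is not holomorphic.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

All varieties are complex, and all sheaves have rational coefficients.

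The $P=W$ conjecture of de Cataldo--Hausel--Migliorini \cite{dCHM}, proved for $\mathrm{GL}_n$ in \cite{MS, HMMS}, recovers the weight filtration of a character variety from the topology of a torus fibration. Lam and Speyer \cite{LS1} found that many cluster varieties of full rank share the curious hard Lefschetz property of character varieties. Z.~Zhang \cite{Z2}, \cite[Conjecture 1.2]{Z3} conjectured that every cluster variety $X$ of dimension $m$ admits a real Lagrangian fibration $h: X \to \BR^m$ whose perverse filtration satisfies
\begin{equation}\label{PW}
P_aH^k(X) = W_{2a}H^k(X) = W_{2a+1}H^k(X), \quad \forall a,k,
\end{equation}
and that the same holds in intersection cohomology ($PI=WI$),
\begin{equation}\label{PIWI}
P_a\IH^k(X) = W_{2a}\IH^k(X) = W_{2a+1}\IH^k(X), \quad \forall a,k.
\end{equation}
The definitions are recalled in Section \ref{Sec1}.

Zhang proved the conjecture in dimension $2$ \cite{Z1}. For \emph{isolated} cluster varieties, whose quivers have no arrows between mutable vertices, he wrote down an explicit fibration, and he proved the conjecture for it when the exchange matrix has full rank \cite{Z2}. In all these cases $X$ is smooth. Recently he treated the isolated cluster varieties of dimension $3$ and arbitrary rank \cite{Z3}, which are the first singular examples.

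In this paper we prove the conjecture whenever the quiver has no oriented cycle.

\begin{thm}\label{thm0.1}
Let $X$ be an acyclic cluster variety of dimension $m$. There is a proper map $h: X \to \BR^m$, whose general fibers are Lagrangian tori for a K\"ahler form on the smooth locus of $X$, such that (\ref{PW}) and (\ref{PIWI}) hold. If $X$ is isolated, they also hold for Zhang's fibration.
\end{thm}

Precise statements are given in Section \ref{Sec1.4}. The theorem covers all cluster varieties of finite type, with any choice of frozen variables. We make no claim about cluster varieties without an acyclic seed.

Let us explain what changes when the rank is not full. An isolated cluster variety of full rank is a finite quotient of a product of curves and surfaces, and its perverse filtration can be computed from holomorphic elliptic fibrations. In general there is no such product structure. The singularities of $X$ are governed by an arbitrary rational hyperplane arrangement, the discriminant of $h$ has strata of odd codimension, and both the curious and the relative hard Lefschetz theorems fail \cite{Z3}. The decomposition theorem of \cite{BBD} does not apply to $h$. Nevertheless the direct images split.

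\begin{thm}\label{thm0.2}
For the maps $h$ of Theorem \ref{thm0.1}, each of the complexes $Rh_*\BQ_X$ and $Rh_*\IC_X$ is the direct sum of its shifted perverse cohomology sheaves.
\end{thm}

The two theorems are proved together. We construct $h$ in Section \ref{Sec2}. Its fibers are not algebraic, but their cohomology carries compatible mixed Hodge structures. This gives a decomposition of the direct images by weights. In Sections \ref{Sec3} and \ref{Sec4} we show that each summand is concentrated in one perverse degree, by proving an upper bound for its stalks and a matching lower bound for its costalks. The bounds come from Artin vanishing and from Braden's hyperbolic localization \cite{Br}. In Section \ref{Sec5} we compute the Euler characteristics of the graded pieces and give examples.

\section{Cluster varieties and torus fibrations}\label{Sec1}

\subsection{Acyclic cluster varieties}\label{Sec1.1}
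Let $(b_{ji})$ be an $m \times n$ integer matrix, $m\geq n$, whose top $n\times n$ block is skew-symmetrizable. The indices $1, \dots, n$ are called \emph{mutable}. For mutable $i,j$ we write $i \to j$ if $b_{ij}>0$, or equivalently $b_{ji}<0$. We assume that this quiver has no oriented cycle. For mutable $i$, set
\[
M_i^{\pm} = \prod_{j=1}^m x_j^{\max(\pm b_{ji},0)}, \qquad y_i = M_i^+/M_i^-.
\]
Thus $x_i$ divides $M_j^+$ and $x_j$ divides $M_i^-$ when $i \to j$. By \cite[Corollary 1.21]{BFZ}, the spectrum of the associated cluster algebra is
\[
X = \{ x_ix_i' = M_i^+ + M_i^-, \ 1 \leq i \leq n\} \subset \BC^{2n} \times (\BC^*)^{m-n}.
\]
It is an irreducible variety of dimension $m$. We put $\xi_i = x_i'/M_i^-$.

A set $I$ of mutable indices is \emph{independent} if there is no arrow between its elements. At any point of $X$ the set $\{i : x_i = 0\}$ is independent. Indeed, if $x_i=x_j=0$ and $i \to j$, then $M_j^+=0$, hence $M_j^-=0$, and so $x_k=0$ for some $k$ with $j \to k$. Repeating this gives an infinite oriented path, which is impossible. Therefore $X$ is covered by the open sets
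\[
U_I = \{x_j \neq 0 \text{ for all } j \notin I\}, \quad I \text{ independent};
\]
see \cite{Mu, LS2}. The set $U_\emptyset$ is a dense torus.

We write $B=\BR^m$, with coordinates $w_1, \dots, w_m$ and linear functions
\[
s_i(w) = \sum_{j=1}^m b_{ji}w_j, \quad 1 \leq i \leq n.
\]
If $I$ is independent and $i \in I$, then $y_i$ and $s_i$ involve only the coordinates with index outside $I$.

\subsection{Isolated cluster varieties}\label{Sec1.2}
Let $T$ be an algebraic torus with a finite family of characters $(y_i)_{i \in I}$. The associated isolated cluster variety is
\[
Y = Y(T,I) = \{ (x,\xi,z) \in \BC^I \times \BC^I \times T : x_i\xi_i = 1+y_i(z), \ i \in I\}.
\]
For example $U_I = Y(T_I, I)$, where $T_I$ is the torus with coordinates $x_j$, $j \notin I$. Let $f: Y \to T$ be the projection. Let $\Log: T \to \Ft$ be the quotient by the maximal compact subgroup, given in coordinates by $z \mapsto (\log|z_j|)_j$. Then $\log|y_i|$ is a linear function $s_i$ on $\Ft$. Zhang's fibration is the proper map
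\begin{equation}\label{mu}
\mu: Y \to \BR^I \times \Ft, \qquad \mu(x,\xi,z) = \big( (|x_i|^2 - |\xi_i|^2)_{i\in I}, \Log z\big).
\end{equation}
For $Y=U_I$ we denote it by $\mu_I$.

The torus $(\BC^*)^I$ acts on $Y$, the $i$-th factor acting with weights $(1,-1)$ on $(x_i,\xi_i)$. If $\Phi$ is a fiber of $\mu$ and $v: \Phi \to \BR^I$ is continuous, the map $\phi \mapsto e^{v(\phi)}\cdot \phi$ is an embedding of $\Phi$ in $Y$. We call its image a \emph{translate} of $\Phi$.

We use two product decompositions. First, let $J \subset I$, and choose one of the coordinates $x_i, \xi_i$ for each $i \in I\setminus J$. The locus where the chosen coordinates are nonzero is isomorphic to
\begin{equation}\label{prod1}
(\BC^*)^{I \setminus J} \times Y(T,J).
\end{equation}
Second, write $T = T_0 \times T_1$, where $T_1$ is the identity component of $\bigcap_i \ker y_i$. Then
\begin{equation}\label{prod2}
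Y = Y_0 \times T_1, \qquad Y_0 = Y(T_0,I),
\end{equation}
and the dimension of $Y_0$ is
\[
c(I) := |I| + \mathrm{rank}\,(y_i)_{i \in I}.
\]

\subsection{Perverse filtrations}\label{Sec1.3}
On a real analytic manifold there are two middle perversities, $\mathfrak{p}(e) = \lceil -e/2 \rceil$ and $\mathfrak{p}(e) = \lfloor -e/2 \rfloor$. The first is used in \cite{Z3}, and our results hold for both. Fix one of them and set $\pi(e) = \mathfrak{p}(e) - \mathfrak{p}(m)$, so that
\begin{equation}\label{pi}
\lfloor (m-e)/2 \rfloor \leq \pi(e) \leq \lceil (m-e)/2 \rceil.
\end{equation}
This defines a $t$-structure on $\BR$-constructible complexes on $B$, for which $\BQ_B$ is perverse \cite[Section 10.2]{KS}. Given a subanalytic Whitney stratification for which $\CG$ is constructible, $\CG$ is perverse if and only if
\begin{equation}\label{perv}
H^j(i_b^*\CG) = 0 \ \text{ for } j > \pi(e), \qquad H^j(i_b^!\CG) = 0 \ \text{ for } j< \pi(e)+e
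\end{equation}
whenever the point $b$ lies in a stratum of dimension $e$.

Throughout the paper, $\CK$ denotes either the constant sheaf or the intersection complex of the variety at hand. The latter is normalized to be $\BQ$ on the smooth locus. We view $\CK$ also as a complex of mixed Hodge modules \cite{Sa}, which gives the weight filtration on $H^*(X,\CK)$. For a proper map $h: X \to B$ such that $Rh_*\CK$ is $\BR$-constructible, the perverse filtration is
\[
P_aH^k(X,\CK) = \mathrm{Im}\big( H^k(B, {}^\pi\tau_{\leq a}Rh_*\CK) \to H^k(X,\CK) \big).
\]

\subsection{Main results}\label{Sec1.4}
We consider maps whose fibers are modeled on those of (\ref{mu}).

\begin{defn}\label{standard}
A proper continuous map $h: X \to B$ is \emph{locally standard} if there are real analytic functions $t_1, \dots, t_n$ on $B$ and open subanalytic sets
\[
N_i \supset \{s_i=0,\ t_i \leq 0\}, \quad 1 \leq i \leq n,
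\]
such that the following hold for every $b \in B$.
\begin{enumerate}
\item[(i)] The set $I = I(b) := \{i : b \in N_i\}$ is independent.
\item[(ii)] The map $\Theta_I = \big((t_i)_{i \in I}, (w_j)_{j \notin I}\big)$ is a local diffeomorphism at $b$.
\item[(iii)] The fiber $h^{-1}(b)$ is a translate of $\mu_I^{-1}(\Theta_I(b))$ in $U_I$.
\end{enumerate}
The \emph{discriminant} of $h$ is the union of the sets $\Delta_i = \{s_i = t_i=0\}$.
\end{defn}

If $X$ is isolated, then $\mu$ is locally standard, with $t_i=w_i$ and $N_i=B$. Hence Theorems \ref{thm0.1} and \ref{thm0.2} follow from the next two results.

\begin{thm}\label{thmA}
Every acyclic cluster variety $X$ admits a locally standard map $h: X \to B$ and an exact K\"ahler form $\omega$ on its smooth locus such that, outside the discriminant, $h$ is a smooth fibration by $\omega$-Lagrangian tori.
\end{thm}

\begin{thm}\label{thmB}
Let $h: X \to B$ be locally standard, and let $\CK$ be $\BQ_X$ or $\IC_X$.
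\begin{enumerate}
\item[(a)] There is an isomorphism $Rh_*\CK \simeq \bigoplus_a \CG_a[-a]$, where each $\CG_a$ is $\BR$-constructible and perverse for both middle perversities.
\item[(b)] The mixed Hodge structure on $H^k(X,\CK)$ is of Hodge--Tate type, and
\[
P_aH^k(X,\CK) = W_{2a}H^k(X,\CK) = W_{2a+1}H^k(X,\CK), \quad \forall a,k.
\]
\end{enumerate}
\end{thm}

Theorem \ref{thmA} is proved in Section \ref{Sec2}, and Theorem \ref{thmB} in Section \ref{Sec4}.

\section{Lagrangian fibrations}\label{Sec2}

We modify the map $\Log: U_\emptyset \to B$ near each divisor $\{x_i=0\}$. The local model is the standard fibration of the surface $x\xi=1+y$ (see \cite{Gr}), and the idea of cutting off the modification appears in the work of Abouzaid--Auroux--Katzarkov \cite{AAK} on blow-ups of toric varieties. Acyclicity allows us to keep the modifications for adjacent indices apart. We normalize $d^c$ so that $d^c\log|x| = d\arg x$.

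\subsection{Cut-off functions}
For $(t,y) \in \BR \times \BC^*$, set
\[
\varrho = \sqrt{t^2+4|1+y|^2}, \qquad \alpha_0 = \frac12\log\frac{t+\varrho}{2}, \qquad \psi_0 = t\alpha_0 - \frac{\varrho}{2}.
\]
These functions are smooth outside the ray $\Fr = \{t \leq 0,\ y=-1\}$. If $x\xi = 1+y$ and $(t,y) \notin \Fr$, then $|x|^2-|\xi|^2=t$ if and only if $\log|x| = \alpha_0(t,y)$. With $r=|1+y|$ we have $r\partial_r\psi_0 = (t-\varrho)/2$, and a direct calculation gives
\begin{equation}\label{psi0}
\partial_t\psi_0 = \alpha_0, \qquad \partial_t\alpha_0 = \frac{1}{2\varrho}, \qquad dd^c_y\psi_0 = -\frac{\sqrt{-1}}{\varrho}\,dy \wedge d\bar y.
\end{equation}
Here the subscript $y$ means that $t$ is held fixed.

Choose a smooth non-increasing function $\chi_0$ on $\BR$ which equals $1$ on $(-\infty, 1/4]$ and $0$ on $[1/2,\infty)$. Set $\chi(t,y) = \chi_0(t)\chi_0(|1+y|)$ and
\[
\alpha = \chi\alpha_0, \qquad \gamma = (1-\chi)\alpha_0, \qquad \psi(t,y) = -\int_t^1 \alpha(t',y)\,dt'.
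\]
The functions $\alpha, \psi$ are smooth outside $\Fr$, and they vanish if $t \geq 1/2$ or $|1+y| \geq 1/2$. The function $\gamma$ vanishes on the neighborhood
\[
O = \{t<1/4,\ |1+y|<1/4\}
\]
of $\Fr$, so it is smooth everywhere. Since $\alpha_0<0$ on the support of $\chi$, we have
\begin{equation}\label{mono}
\alpha \leq 0, \qquad \partial_t\alpha \geq 0.
\end{equation}
On $O\setminus \Fr$ we have $\psi = \psi_0 + \beta(y)$, where $\beta(y) = (\psi-\psi_0)(1/8,y)$ is smooth. Put $s = \log|y|$. By compactness, for every $L>0$ there is a constant $C(L)>0$ such that
\begin{equation}\label{CL}
\begin{aligned}
dd^c\beta &\leq C(L)\, ds\wedge d^cs &&\text{if } |1+y|\leq 1/4,\\
dd^c_y\psi &\leq C(L)\, ds \wedge d^cs &&\text{if } (t,y) \notin O \text{ and } t \geq -L.
\end{aligned}
\end{equation}

\subsection{A convex function}
Since the quiver is acyclic, we can choose positive numbers $D_1, \dots, D_n$, starting from the sources, such that
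\begin{equation}\label{Dj}
D_j \geq 6\,C(L_j), \qquad D_j \geq 4(L_i+1) \ \text{ whenever } i \to j,
\end{equation}
where $L_i = 1+\sum_{l \to i}|b_{il}|D_l$. Let $\ell(s) = \log(1+e^s)$. Then $0<\ell'<1$ everywhere, $\ell'>1/4$ on $[-1,\infty)$, and $\ell''>1/6$ on $[-1,1]$. Define
\[
F(w) = \sum_{j=1}^m \sqrt{1+w_j^2} + \sum_{i=1}^n D_i\,\ell(s_i(w)), \qquad t_j = \frac{\partial F}{\partial w_j}.
\]
The function $F$ is real analytic, tends to $+\infty$ at infinity, and has positive definite Hessian. For mutable $i$ we have
\begin{equation}\label{tlower}
t_i > -L_i + \sum_{j:\, i \to j} b_{ij}D_j\,\ell'(s_j) \geq -L_i.
\end{equation}
Set $N_i = \{t_i<1,\ |s_i|<1\}$. From (\ref{Dj}) and (\ref{tlower}) we obtain
\begin{equation}\label{sep}
w \in \overline{N}_i \ \text{ and } \ i \to j \quad \Longrightarrow \quad s_j(w)<-1.
\end{equation}
In particular $\{i : w \in \overline{N}_i\}$ is independent for every $w$. Thus the conditions (i) and (ii) of Definition \ref{standard} hold.

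\subsection{Local fibrations}
Let $I$ be independent and let $x \in U_I$. We look for $w \in B$ with $w_j = \log|x_j|$ for $j \notin I$ which satisfies, for each $i \in I$, the equation
\begin{equation}\label{Ei}
|x_i|^2e^{-2v_i} - |\xi_i|^2e^{2v_i} = t_i(w), \qquad \text{where } v_i = w_i - \gamma(t_i(w),y_i).
\end{equation}
If $(t_i(w),y_i) \in O$, then $v_i=w_i$. If $(t_i(w),y_i) \notin \Fr$, then (\ref{Ei}) is equivalent to
\begin{equation}\label{Ei2}
\log|x_i| = w_i + \alpha(t_i(w),y_i).
\end{equation}
For a solution of (\ref{Ei}), we have $(t_i(w),y_i) \in \Fr$ if and only if $x_i=0$.

\begin{lem}\label{local}
There is a unique solution $w = h_I(x)$. The map $h_I: U_I \to B$ is proper, and is locally the restriction of a smooth map on the ambient space. The fiber $h_I^{-1}(w)$ is a translate of $\mu_I^{-1}(\Theta_I(w))$.
\end{lem}

\begin{proof}
Fix $x$, and regard (\ref{Ei}) as a relation between two independent variables $(w_i,t)$. We claim that it has the form $-t \in \partial q_i(w_i)$, where $q_i: \BR \to \BR \cup\{+\infty\}$ is convex, lower semicontinuous, and bounded below, and $\partial q_i$ is its subdifferential.

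If $x_i=0$, the relation is $t = -|\xi_i|^2e^{2w_i}$, and we take $q_i = \frac12|\xi_i|^2e^{2w_i}$. If $x_i \neq 0$, it is $w_i = \log|x_i| - \alpha(t,y_i)$. Here $t$ ranges over $\BR$ if $y_i \neq -1$. If $y_i=-1$, then $t$ ranges over $(0,\infty)$ and $\alpha \to -\infty$ as $t \to 0$. By (\ref{mono}), the relation between $w_i$ and $-t$ is maximal monotone in both cases, so it is the subdifferential of some $q_i$. In the first case $q_i$ has a minimum, because the value $t=0$ occurs. In the second case $q_i$ is non-increasing and equals $\frac12|x_i|^2e^{-2w_i}$ up to a constant for $w_i \gg 0$. This proves the claim.

The equations (\ref{Ei}) now say that $(w_i)_{i \in I}$ minimizes $F + \sum_{i\in I} q_i(w_i)$, the other coordinates being fixed. This function is strictly convex, lower semicontinuous, and coercive. Hence it has a unique minimizer.

Near a solution, write the $i$-th equation in the form (\ref{Ei}) if $(t_i,y_i) \in O$, and in the form (\ref{Ei2}) otherwise. Its linearization in $(w_i)_{i \in I}$ is, up to sign,
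\[
\delta \mapsto \lambda_i\delta_i + \lambda_i'(H\delta)_i, \qquad \lambda_i,\lambda_i' \geq 0, \quad \lambda_i+\lambda_i'>0,
\]
where $H$ is the Hessian of $F$ in these variables. If all the linearizations vanish on $\delta$, then $\delta_i(H\delta)_i \leq 0$ for all $i$, so $\delta=0$. The implicit function theorem gives the smoothness of $h_I$.

Finally, (\ref{Ei}) says that $e^{-v}\cdot x \in \mu_I^{-1}(\Theta_I(w))$. The vector $v$ is a continuous function of $w$ and of the invariant functions $y_i$. This gives the description of the fibers, and $h_I$ is proper because $\mu_I$ is.
\end{proof}

\subsection{Gluing}
If $w \notin N_i$ and $\log|y_i| = s_i(w)$, then $t_i(w) \geq 1$ or $|1+y_i|>1/2$. Hence
\begin{equation}\label{inactive}
\text{for such $w$, the equation (\ref{Ei}) reads } w_i = \log|x_i|.
\end{equation}
It follows that $h_I^{-1}(w) = h_{I(w)}^{-1}(w)$ for every independent set $I \supset I(w)$. Define
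\[
G = \{(x,w) \in X \times B : x \in h_{I(w)}^{-1}(w)\}.
\]
Let $V_I \subset B$ be the complement of $\bigcup_{i \notin I}\overline{N}_i$. By (\ref{sep}), the open sets $V_I$ with $I$ independent cover $B$. Over $V_I$, the set $G$ is the graph of $h_I$. Therefore $G \to B$ is proper and $G \to X$ is a local homeomorphism.

\begin{prop}\label{glue}
The projection $G \to X$ is a homeomorphism. Hence $G$ is the graph of a locally standard map $h: X \to B$, which agrees with $h_I$ over $V_I$.
\end{prop}

\begin{proof}
We first show that $G \to X$ is proper. Let $(x^\nu,w^\nu)$ be a sequence in $G$ such that $x^\nu$ converges to $x \in X$. It suffices to find a bounded subsequence of $w^\nu$. After a small perturbation we may assume that $x^\nu \in U_\emptyset$. Put $u^\nu = \Log x^\nu$. Passing to a subsequence, we may assume that
\[
A = \{i : w_i^\nu \neq u_i^\nu\}
\]
does not depend on $\nu$. We have $A \subset I(w^\nu)$. For $i \in A$, (\ref{Ei2}) and (\ref{mono}) give $w_i^\nu>u_i^\nu$ and $|1+y_i(x^\nu)|<1/2$. Let $J$ be the set of indices $j$ for which $x_j$ vanishes at $x$. It is independent, so $y_j(x)=-1$ for $j \in J$. Thus for large $\nu$,
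\begin{equation}\label{near}
|1+y_j(x^\nu)|<1/2 \quad \text{for all } j \in A \cup J.
\end{equation}

We claim that $I = A \cup J$ is independent. By acyclicity, it is enough to show that any arrow $i \to j$ in $I$ is followed by an arrow $j \to k$ in $I$. If $i \in A$, then $s_j(w^\nu)<-1<s_j(u^\nu)$ by (\ref{sep}) and (\ref{near}). The vector $w^\nu-u^\nu$ is non-negative and supported on $A$, so $b_{kj}<0$ for some $k \in A$, that is, $j \to k$. If $i \in J$, then $M_j^+(x)=0$, and (\ref{near}) forces $M_j^-(x)=0$. Hence $j \to k$ for some $k \in J$. The claim follows.

Now $x \in U_I$, and $w_j^\nu=u_j^\nu$ for $j \notin I$. For $i \in I$, the pair $(x^\nu,w^\nu)$ satisfies (\ref{Ei}): this holds by the definition of $G$ if $w^\nu \in N_i$, and by (\ref{inactive}) otherwise. So $w^\nu = h_I(x^\nu)$, which converges to $h_I(x)$.

Thus $G \to X$ is a proper local homeomorphism, hence a covering of the connected space $X$. At the identity point of the torus $U_\emptyset$ all the $y_i$ equal $1$, and the only point of $G$ above it has $w=0$. So the covering has degree one. The last assertion follows from Lemma \ref{local}.
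\end{proof}

\subsection{Proof of Theorem \ref{thmA}}
We regard $w_j$, $t_j$, $s_i$ as functions on $X$ by means of $h$. On $h^{-1}(V_I)$, set
\[
\varphi = F(w) + \sum_{i \in I}\big( t_i\,\alpha(t_i,y_i) - \psi(t_i,y_i) \big).
\]
The $i$-th summand vanishes outside $h^{-1}(N_i)$. Where $(t_i,y_i) \in O$, it equals
\[
\tfrac12\varrho - \beta(y_i) = \tfrac12\big(|x_i|^2e^{-2w_i} + |\xi_i|^2e^{2w_i}\big) - \beta(y_i),
\]
which extends smoothly across $x_i=0$. So $\varphi$ is a well-defined smooth function on $X$. Let $\omega = dd^c\varphi$.

On $U_\emptyset \cap h^{-1}(V_I)$, put $u_j = \log|x_j|$. Using (\ref{Ei2}) and $\partial_t\psi=\alpha$, we find
\begin{equation}\label{dcphi}
d^c\varphi = \sum_{j=1}^m t_j\,d^cu_j - \sum_{i \in I} d^c_y\psi(t_i,y_i).
\end{equation}
The forms $d^cu_j$ are closed, and $d^cu_i = d^cw_i + \partial_t\alpha\, d^ct_i + d^c_y\alpha$ for $i \in I$. Differentiating (\ref{dcphi}) gives
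\[
\omega = \sum_{j,k}\frac{\partial^2F}{\partial w_j\partial w_k}\,dw_j \wedge d^cw_k + \sum_{i \in I}\big(\partial_t\alpha\; dt_i \wedge d^ct_i - dd^c_y\psi\big).
\]
Consequently
\begin{equation}\label{omega}
\omega \geq \sum_{j=1}^m (1+w_j^2)^{-3/2}\,dw_j \wedge d^cw_j + \sum_{i \in I}\omega_i,
\end{equation}
where
\[
\omega_i = \partial_t\alpha\; dt_i \wedge d^ct_i - dd^c_y\psi + D_i\,\ell''(s_i)\,ds_i \wedge d^cs_i.
\]

We show that each $\omega_i$ is semipositive. Recall that $s_i=\log|y_i|$ for $i \in I$. Where $(t_i,y_i) \notin O$, the form $\omega_i$ is smooth, and it is semipositive by (\ref{mono}), (\ref{CL}), (\ref{Dj}), and (\ref{tlower}); here we use that $\psi$ vanishes unless $|s_i|<1$. Where $(t_i,y_i) \in O$, consider the $(1,0)$-forms
\[
\eta_i = e^{-w_i}(dx_i - 2x_i\,\partial w_i), \qquad \eta_i' = e^{w_i}(d\xi_i + 2\xi_i\,\partial w_i).
\]
With $\hat x = x_ie^{-w_i}$ and $\hat\xi = \xi_ie^{w_i}$, we have
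\[
\partial t_i = \overline{\hat x}\,\eta_i - \overline{\hat\xi}\,\eta_i', \qquad dy_i = \hat\xi\,\eta_i + \hat x\,\eta_i', \qquad \varrho = |\hat x|^2+|\hat\xi|^2.
\]
Together with (\ref{psi0}), this yields
\[
\omega_i = \sqrt{-1}\,(\eta_i \wedge \bar\eta_i + \eta_i' \wedge \bar\eta_i') + \big( D_i\,\ell''(s_i)\,ds_i \wedge d^cs_i - dd^c\beta \big).
\]
The last term is semipositive by (\ref{CL}) and (\ref{Dj}). This formula also extends $\omega_i$ smoothly across $x_i=0$, so (\ref{omega}) holds on the whole smooth locus of $h^{-1}(V_I)$.

Let $\zeta$ be a tangent vector of type $(1,0)$ at a smooth point with $\omega(\zeta,\bar\zeta)=0$. By (\ref{omega}), all the forms $\partial w_j$ vanish on $\zeta$. Hence so do $dx_j$ for $j \notin I$, and $dy_i$, $\partial t_i$ for $i \in I$. If $(t_i,y_i) \in O$, then $\eta_i(\zeta) = \eta_i'(\zeta)=0$, so $dx_i(\zeta) = d\xi_i(\zeta)=0$. Otherwise $x_i \neq 0$, and the same conclusion follows from (\ref{Ei2}) and $x_i\xi_i=1+y_i$. Thus $\zeta=0$, and $\omega$ is K\"ahler.

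Finally, let $b$ lie outside the discriminant and let $I=I(b)$. For each $i \in I$, one of $x_i, \xi_i$ vanishes nowhere on $\mu_I^{-1}(\Theta_I(b))$. By (\ref{prod1}), this fiber is an $m$-torus in the smooth locus, and $\mu_I$ is a submersion along it. By Lemma \ref{local} the same holds for $h^{-1}(b)$ and $h$. On the dense open subset $h^{-1}(b) \cap U_\emptyset$ of the fiber, the functions $t_j$ and $|y_i|$ are constant. So the first sum in (\ref{dcphi}) is closed there, and each term of the second sum is pulled back from a circle. Hence $\omega$ vanishes on $h^{-1}(b)$. \qed

\section{Cohomology of isolated cluster varieties}\label{Sec3}

In this section $Y=Y(T,I)$ is an isolated cluster variety, and we use the notation of Section \ref{Sec1.2}.

\subsection{Scaling}
A complex $\CG$ on a real vector space $E$ is \emph{conic} if its cohomology sheaves are constant along open rays. We use the following properties of conic complexes \cite[Section 3.7]{KS}.
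\begin{enumerate}
\item[(C1)] If $V'$ is an open cone, and $V \subset V'$ is an open subset such that $\{a>0 : ae \in V\}$ is a nonempty interval for all $e \in V'$, then $R\Gamma(V',\CG) \simeq R\Gamma(V,\CG)$.
\item[(C2)] We have $R\Gamma(V,\CG) \simeq i_0^*\CG$ for every convex open neighborhood $V$ of $0$, and $i_0^!\CG \simeq R\Gamma_c(E,\CG)$.
\end{enumerate}

\begin{lem}\label{conic}
Let $U \subset Y$ be defined by the nonvanishing of some of the coordinates $x_i$, $\xi_i$. Then $R(\mu|_U)_*\CK$ is conic.
\end{lem}

\begin{proof}
We lift the dilations of the base to homeomorphisms of $Y$. First consider the surface $x\xi=1+y$ in $\BC^2 \times \BC^*$. For $a>0$, put $y_a = |y|^{a-1}y$. If $y \neq -1$, then $1+y$ and $1+y_a$ either have nonzero imaginary parts of the same sign, or are real of the same sign. So
\[
\vartheta = \arg\frac{1+y_a}{1+y} \in (-\pi,\pi)
\]
is continuous for $y \neq -1$. Set $\vartheta=0$ for $y=-1$. Define $(x_a,\xi_a)$ by
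\[
|x_a|^2-|\xi_a|^2 = a(|x|^2-|\xi|^2), \qquad |x_a\xi_a| = |1+y_a|,
\]
\[
\arg x_a = \arg x + \frac{|\xi|^2\,\vartheta}{|x|^2+|\xi|^2}, \qquad \arg \xi_a = \arg \xi + \frac{|x|^2\,\vartheta}{|x|^2+|\xi|^2}.
\]
The first line shows that $x_a=0$ exactly when $x=0$, and likewise for $\xi$; the second line is imposed on the nonzero coordinates. Then $x_a\xi_a = 1+y_a$. Since $\vartheta$ is bounded, $(x_a,\xi_a)$ is continuous in $(a,x,\xi,y)$, also along $y=-1$. For fixed $a$ the map is bijective, because it is $S^1$-equivariant, preserves stabilizers, and is bijective on the orbit space $\BR \times \BC^*$.

Apply this to each pair $(x_i,\xi_i)$, and multiply $\Log z$ by $a$ while keeping the arguments of $z$ fixed. We obtain a proper continuous bijection, hence a homeomorphism, of $\BR_{>0} \times Y$. It preserves $\BR_{>0} \times U$ and covers the map $(a,e) \mapsto (a,ae)$ of $\BR_{>0} \times (\BR^I \times \Ft)$. It preserves the pullback of $\CK$ up to isomorphism, by the topological invariance of the intersection complex \cite{GM}. The lemma follows.
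\end{proof}

\begin{lem}\label{retract}
Let $(t,u) \in \BR^I \times \Ft$ and $J = \{i \in I : t_i = s_i(u)=0\}$. Let $Y' \subset Y$ be defined by imposing, for each $i \in I \setminus J$, one of the conditions
\[
x_i \neq 0, \qquad \xi_i \neq 0, \qquad |y_i|>1, \qquad |y_i|<1.
\]
Assume that $Y'$ contains $\mu^{-1}(t,u)$. Then for every translate $\Phi$ of $\mu^{-1}(t,u)$, the restriction $R\Gamma(Y',\CK) \to R\Gamma(\Phi,\CK)$ is an isomorphism.
\end{lem}

\begin{proof}
Each of the two inequalities implies $x_i \neq 0$. So (\ref{prod1}) gives
\[
Y' \simeq (\BC^*)^{I \setminus J} \times \mu'^{-1}(\BR^J \times C),
\]
where $\mu'$ is the map (\ref{mu}) for $Y(T,J)$, and $C \subset \Ft$ is an open convex set containing $u$. Since $s_i(u)=0$ for $i \in J$, multiplication by the positive real point of $T$ above $u$ is an automorphism of $Y(T,J)$. By Lemma \ref{conic}, the complex $R\mu'_*\CK$ is therefore conic with respect to the center $(0,u)$. By (C2) and proper base change, the lemma holds for
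\[
\Phi_0 = (S^1)^{I \setminus J} \times \mu'^{-1}(0,u),
\]
which is a translate of $\mu^{-1}(t,u)$. Any other translate is joined to $\Phi_0$ by a homotopy along the orbits of $(\BR_{>0})^I$, obtained by linear interpolation of the functions $v$. This homotopy stays in $Y'$, and $\CK$ is equivariant. Hence the lemma holds for all translates.
\end{proof}

\subsection{Hyperbolic localization}
Let $Z = \{y_i=-1,\ i \in I\} \subset T$. In terms of (\ref{prod2}) we have $Z = Z_0 \times T_1$, where $Z_0$ is a finite, possibly empty, set of torsion points of $T_0$. Consider the closed embedding
\[
\iota: S = \{x_i=0,\ i \in I\} = \BC^I \times Z \hookrightarrow Y.
\]
From now on, functors between categories of mixed Hodge modules are derived.

\begin{prop}\label{hyp}
In $D^b\MHM(T)$ we have
\[
f_*\iota_*\iota^!\CK \simeq \bigoplus_{z \in Z_0} E_z \otimes \BQ_{\{z\} \times T_1},
\]
where $E_z \in D^b\MHS$, and $H^k(E_z)$ is pure of weight $k$ and of Hodge--Tate type for all $k$. Moreover, the stalks of $\CK$ at the points $(0,0,z)$, $z \in Z$, are of Hodge--Tate type.
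\end{prop}

\begin{proof}
By (\ref{prod2}) we may assume that $Y=Y_0$, of dimension $c=c(I)$. The case $I = \emptyset$ is trivial, so let $I \neq \emptyset$. The fixed points of the diagonal subgroup $\BC^* \subset (\BC^*)^I$ are the points $o=(0,0,z)$ with $z \in Z_0$. The attracting and repelling sets of $o$ are the affine spaces
\[
A_z = \{(x,0,z)\}, \qquad S_z = \{(0,\xi,z)\}.
\]
The decomposition holds with $E_z = R\Gamma(S_z,\iota^!\CK)$. Braden's theorem \cite[Theorem 1]{Br} states that the two hyperbolic restrictions of an equivariant complex to the fixed locus agree, which here means
\begin{equation}\label{braden}
E_z = R\Gamma(S_z,\iota^!\CK) \simeq R\Gamma_c(A_z,\CK).
\end{equation}
The comparison maps are built from adjunctions, so (\ref{braden}) holds in $D^b\MHS$. For $\CK=\BQ$ we get $E_z = \BQ(-|I|)[-2|I|]$, as desired.

Let $\CK=\IC$, which is pure of weight $0$. The first description in (\ref{braden}) shows that $H^k(E_z)$ has weights $\geq k$, and the second that it has weights $\leq k$. We prove the Hodge--Tate assertions by induction on $|I|$. The set $A_z \setminus \{o\}$ is the union of the tori
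\[
\{(x,0,z) : x_i=0 \Leftrightarrow i \in J\}, \quad J \subsetneq I.
\]
By (\ref{prod1}), $\CK$ is constant on such a torus, with value the stalk of $\IC_{Y(T,J)}$ at $(0,0,z)$. By induction, $R\Gamma_c(A_z \setminus\{o\},\CK)$ is of Hodge--Tate type. The same holds for $S_z$ in place of $A_z$, and so by Verdier duality for $R\Gamma(S_z \setminus \{o\},\iota^!\CK)$. Therefore the cones of the natural maps
\[
i_o^!\CK \to E_z, \qquad E_z \to i_o^*\CK
\]
have Hodge--Tate cohomology. Now $H^k(i_o^!\CK)=0$ for $k \leq c$, and $H^k(i_o^*\CK)=0$ for $k \geq c$. Hence $H^k(E_z)$ is of Hodge--Tate type for every $k$, and then so is $H^k(i_o^*\CK)$.
\end{proof}

\begin{cor}\label{tate}
For every acyclic cluster variety $X$, the group $H^k(X,\CK)$ is of Hodge--Tate type and has weights $\geq k$.
\end{cor}

\begin{proof}
The variety $X$ is the disjoint union of the sets $S_I = \{x_i=0 \Leftrightarrow i \in I\}$ with $I$ independent, and $S_I$ is closed in $U_I$. Filtering by $|I|$, we see that $R\Gamma(X,\CK)$ is an iterated extension of the complexes $R\Gamma_{S_I}(U_I,\CK)$. By Proposition \ref{hyp}, each of them is a sum of complexes of the form $E_z \otimes R\Gamma(T_1)$. These have the required properties.
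\end{proof}

\subsection{Vanishing}
The variety $Y_0$ is affine and is a local complete intersection of dimension $c=c(I)$. So $\CK[c]$ is a perverse sheaf on $Y_0$ for both choices of $\CK$; see \cite[Theorem 5.1.20]{Di} for the constant sheaf. Artin vanishing \cite[Section 4.1]{BBD} gives
\begin{equation}\label{artin}
H^k(Y_0,\CK)=0 \ \text{ for } k>c, \qquad H^k_c(Y_0,\CK)=0 \ \text{ for } k<c.
\end{equation}

\section{Weights and perversity}\label{Sec4}

In this section $h: X \to B$ is a locally standard map, and we prove Theorem \ref{thmB}. We use the following two formal ingredients.
\begin{enumerate}
\item[(a)] The six operations on $D^b\MHM$, and their compatibility with the forgetful functor $\rat$, lift to stable $\infty$-categories \cite{Tu}. Diagrams of complexes and their limits are understood in this sense.
\item[(b)] There is an isomorphism of exact functors
\begin{equation}\label{split}
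\bigoplus_k \Gr^W_k \simeq \rat : \MHS \to \mathrm{Vect}_\BQ
\end{equation}
which splits the weight filtration. Over $\BC$ it is given by Deligne's bigrading. Composing with a $\BQ$-linear retraction $\BC \to \BQ$ gives a natural filtered map over $\BQ$ which induces the identity on graded pieces.
\end{enumerate}
The idea of applying such a splitting to diagrams of complexes is due to Cirici--Horel \cite{CH}.

\subsection{A diagram of Hodge complexes}\label{Sec4.1}
For each mutable index $i$ we consider four \emph{conditions}, each with an open subset of $B$:
\[
\begin{array}{c|c}
\text{condition} & \text{open subset of } B \\ \hline
x_i \neq 0 & \{t_i>0\} \cup \{s_i \neq 0\} \\
\xi_i \neq 0 & N_i \cap \{t_i<0\} \\
|y_i|>1 & N_i \cap \{s_i>0\} \\
|y_i|<1 & N_i \cap \{s_i<0\}
\end{array}
\]
We call the last two conditions \emph{inequalities}. For $b \in B$, let $\rho(b)$ be the set of conditions whose open subset contains $b$. By Definition \ref{standard} (iii), these conditions hold on $h^{-1}(b)$. If $b \notin N_i$, the only condition of index $i$ in $\rho(b)$ is $x_i \neq 0$. There is no condition of index $i$ in $\rho(b)$ exactly when $i$ lies in
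\[
J(b) = \{i : b \in \Delta_i\} \subset I(b).
\]

Let $\CP$ be the finite poset, ordered by inclusion, which consists of the empty set and of all sets $p$ of conditions with the following property: there is an independent set $I$ such that, for every mutable $j \notin I$, the set $p$ contains $x_j \neq 0$ and no other condition of index $j$. We give $\CP$ the topology whose open sets are the upward closed subsets. Then $\rho: B \to \CP$ is continuous, with subanalytic fibers.

For $p \in \CP$, let $U(p) \subset X$ be the Zariski open set defined by the nonvanishing conditions in $p$. Let $X(p) \subset U(p)$ be the subset where the inequalities in $p$ hold too. For $p \neq \emptyset$ we have $U(p) \subset U_I$, so the functions $\xi_i$, $y_i^{\pm1}$ which occur are regular there. We put $X(\emptyset) = U(\emptyset) = X$.

The set $X(p)$ is not algebraic, but its cohomology has a mixed Hodge structure, as follows. Let $\eta_i^\pm$ be coordinates on $\BC^{2n}$. Let $\Gamma_p \subset U(p) \times \BC^{2n}$ be defined by the equation $\eta_i^+ = y_i^{-1}$ for each inequality $|y_i|>1$ in $p$, and $\eta_i^- = y_i$ for each inequality $|y_i|<1$ in $p$. Let $e_p: \Gamma_p \to X \times \BC^{2n}$ be the inclusion, and define
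\begin{equation}\label{Hp}
\CH(p) = i_0^*\,\pr_{2*}\,e_{p*}e_p^*\,\pr_1^*\CK \in D^b\MHS,
\end{equation}
where $i_0$ is the inclusion of the origin in $\BC^{2n}$. Since $\Gamma_{p'} \subset \Gamma_p$ for $p \subset p'$, restriction makes this a functor $\CH: \CP \to D^b\MHS$. If $p$ contains no inequality, then $\CH(p) = R\Gamma(U(p),\CK)$.

\begin{lem}\label{tube}
We have $\rat\CH(p) \simeq R\Gamma(X(p),\CK)$, functorially in $p$.
\end{lem}

\begin{proof}
For $0<\epsilon \leq 1$, the part of $\Gamma_p$ above the open polydisc of radius $\epsilon$ is the product of a polydisc with the set $X(p,\epsilon) \subset U(p)$ obtained by replacing the inequalities in $p$ by $|y_i|>1/\epsilon$ and $|y_i|<\epsilon$. So $\rat\CH(p)$ is the colimit of $R\Gamma(X(p,\epsilon),\CK)$ as $\epsilon \to 0$, and $X(p,1)=X(p)$. The transition maps are isomorphisms. This is clear if $p$ contains no inequality, and otherwise it follows from (C1) and Lemma \ref{conic} applied to $U(p) \subset U_I$.
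\end{proof}

A functor $\CN: \CP \to D^b(\BQ)$ is the same as a complex of sheaves on $\CP$, with stalks $\CN(p)$. Its pullback $\rho^*\CN$ has stalk $\CN(\rho(b))$ at $b$, and it is $\BR$-constructible if the $\CN(p)$ have finite dimensional cohomology.

We say that a subset $p \subset \rho(b)$ is \emph{adapted} to $b$ if, for every mutable $i \notin J(b)$, the conditions of index $i$ in $p$ either include an inequality or consist of exactly one nonvanishing condition. Such a set belongs to $\CP$. The set $\rho(b)$ itself is adapted to $b$.

\begin{prop}\label{model}
Let $V \subset B$ be open, and let $\rho': V \to \CP$ be a continuous map such that $\rho'(b)$ is adapted to $b$ for all $b \in V$. Then
\[
\rho'^*\rat\CH \simeq (Rh_*\CK)|_V, \qquad \rho'^*\Gr^W_k\CH \simeq (\rho^*\Gr^W_k\CH)|_V \quad \forall k.
\]
Moreover, $\CH(p) \to \CH(\rho(b))$ is an isomorphism whenever $p$ is adapted to $b$.
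\end{prop}

\begin{proof}
Let $p$ be adapted to $b$. An inequality of index $i$ implies both $x_i \neq 0$ and $\xi_i \neq 0$. So $X(p)$ is a subset of $U_{I(b)}$ of the type considered in Lemma \ref{retract}, and the restriction
\begin{equation}\label{res}
R\Gamma(X(p),\CK) \to R\Gamma(h^{-1}(b),\CK)
\end{equation}
is an isomorphism. Since $\rat$ is conservative, the last assertion follows from Lemma \ref{tube}.

For any $p\in \CP$, the set $X(p)$ contains $h^{-1}(b)$ whenever $\rho'(b) \supset p$. Restriction therefore defines a morphism $\rat\CH \to R\rho'_*(Rh_*\CK)|_V$. Its adjoint is given on stalks by (\ref{res}), which proves the first isomorphism. The inclusions $\rho'(b) \subset \rho(b)$ induce a morphism $\rho'^*\CN \to (\rho^*\CN)|_V$ for every $\CN$. For $\CN = \Gr_k^W\CH$ it is an isomorphism on stalks, by the last assertion.
\end{proof}

Combining Proposition \ref{model} with (\ref{split}), we obtain
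\begin{equation}\label{decomp}
Rh_*\CK \simeq \bigoplus_k \rho^*\Gr^W_k\CH.
\end{equation}
We set $\CG_a = (\rho^*\Gr^W_{2a}\CH)[a]$.

\subsection{Stalks}\label{Sec4.2}
Fix $b \in B$, and put $J=J(b)$ and $c=c(J)$. For each mutable $i \notin J$, the set $\rho(b)$ contains a nonvanishing condition of index $i$. Choose one, and let $p_b$ be the set of the chosen conditions. It is adapted to $b$. By (\ref{prod1}), the variety $Y=U(p_b)$ is an isolated cluster variety with index set $J$. We write it as in (\ref{prod2}),
\[
Y = Y_0 \times T_1, \qquad Y_0 = Y(T_0,J), \qquad \dim Y_0=c, \quad \dim T_1 = m-c.
\]

\begin{prop}\label{stalk}
We have $\rho^*\Gr^W_k\CH=0$ for odd $k$, and $H^j(i_b^*\CG_a)=0$ for $j>c/2$.
\end{prop}

\begin{proof}
By Proposition \ref{model}, we have
\[
\CH(\rho(b)) \simeq \CH(p_b) = R\Gamma(Y_0,\CK) \otimes R\Gamma(T_1).
\]
Only even weights occur, by Corollary \ref{tate}. Since $b$ is arbitrary, this gives the first assertion. A nonzero summand $\Gr^W_{2a'}H^{k}(Y_0,\CK) \otimes H^{l}(T_1)$ has weight $2a = 2a'+2l$, and it contributes to $H^j(i_b^*\CG_a)$ with $j = k+l-a = k-a'$. We have $2a' \geq k$ by Corollary \ref{tate}, and $k \leq c$ by (\ref{artin}). Hence $j \leq k/2 \leq c/2$.
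\end{proof}

\subsection{Costalks}
We keep the notation of Section \ref{Sec4.2}. Let $\Ft_0 = \Log T_0$. The signs of the functions $t_i$ and $s_i$, $i \in J$, define a complete fan in $\BR^J \times \Ft_0$. Its poset of cones is a product
\[
\Sigma = \Sigma_t \times \Sigma_s, \qquad \Sigma_t = \{+,0,-\}^J, \quad \Sigma_s \subset \{+,0,-\}^J,
\]
with least element $0$. To $(\sigma,\tau) \in \Sigma$ we attach the set $p(\sigma,\tau)$ of the conditions
\[
x_i \neq 0 \ \ (\sigma_i=+), \qquad \xi_i \neq 0 \ \ (\sigma_i=-), \qquad |y_i|>1 \ \ (\tau_i=+), \qquad |y_i|<1 \ \ (\tau_i=-).
\]
Let $\CH_0: \Sigma \to D^b\MHS$ be the functor obtained by applying (\ref{Hp}) to the variety $Y_0$ and the sets $p(\sigma,\tau)$. By the K\"unneth formula,
\begin{equation}\label{kunneth}
\CH(p_b \cup p(\sigma,\tau)) \simeq \CH_0(\sigma,\tau) \otimes R\Gamma(T_1)
\end{equation}
as functors on $\Sigma$.

For a functor $\CN$ on the poset $\Sigma'$ of cones of a complete fan, its total fiber is
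\[
\Tot \CN = \fib\Big( \CN(0) \to \lim_{\Sigma' \setminus \{0\}} \CN \Big).
\]
This is a finite limit, so it commutes with exact functors. For a product of fans it can be computed one factor at a time. If $\CN$ takes values in $D^b(\BQ)$, then $\Tot\CN$ is the costalk at the origin of the associated complex on the ambient vector space, because $\Sigma' \setminus\{0\}$ is the face poset of a regular cell decomposition of the unit sphere.

\begin{lem}\label{total}
The group $H^k(\Tot\CH_0)$ vanishes for $k<c$, and it has weights $\leq k$ for all $k$.
\end{lem}

\begin{proof}
Apply Proposition \ref{model} to the map $\mu: Y_0 \to \BR^J \times \Ft_0$ and to $\rho' = p(\sigma,\tau)$. It shows that the complex associated with $\rat\CH_0$ is $R\mu_*\CK$. By Lemma \ref{conic} and (C2),
\[
\rat\Tot\CH_0 \simeq i_0^!R\mu_*\CK \simeq R\Gamma_c(Y_0,\CK).
\]
The vanishing follows from (\ref{artin}).

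To bound the weights, let $j_\sigma$ be the inclusion of the open subset of $Y_0$ defined by the nonvanishing conditions attached to $\sigma$. For $\CL \in D^b\MHM(T_0)$, let $\Psi_\tau(\CL) \in D^b\MHS$ be defined as in (\ref{Hp}), using the variety $T_0$, the complex $\CL$, and the inequalities attached to $\tau$. Then
\[
\CH_0(\sigma,\tau) = \Psi_\tau(f_*j_{\sigma*}j_\sigma^*\CK).
\]
Hence $\Tot\CH_0 = \Psi(f_*\CK')$, where $\Psi = \Tot_\tau\Psi_\tau$ is an exact functor and $\CK' = \Tot_\sigma j_{\sigma*}j_\sigma^*\CK$.

Consider one index $i \in J$, and let $j_+$ and $j_-$ be the inclusions of $\{x_i \neq 0\}$ and $\{\xi_i \neq 0\}$. For any complex $\CL$ on $Y_0$, the complex
\[
\fib\big(\CL \to j_{+*}j_+^*\CL \oplus j_{-*}j_-^*\CL\big)
\]
is an extension of the local cohomology complex $R\Gamma_{\{x_i=0\}}\CL$ by $j_{-*}j_-^*\CL[-1]$. Applying this to all $i \in J$, we see that $\CK'$ is an iterated extension of the complexes
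\[
j_*R\Gamma_{\{x_i=0,\ i \in J'\}}\,j^*\CK[-e], \qquad J' \subset J, \quad e = |J \setminus J'|,
\]
where $j$ is the inclusion of $\{\xi_i \neq 0,\ i \in J \setminus J'\} \simeq (\BC^*)^e \times Y(T_0,J')$. By Proposition \ref{hyp}, $\Tot\CH_0$ is therefore an iterated extension of complexes
\begin{equation}\label{pieces}
R\Gamma\big((\BC^*)^e\big)[-e] \otimes E_z \otimes \Psi(\BQ_{Z'}),
\end{equation}
where $Z'$ is a connected component of $\{y_i=-1,\ i \in J'\} \subset T_0$.

The variety $Z'$ is a translate of a subtorus, and $\Log Z'$ is the linear subspace $\Lambda = \{s_i=0,\ i \in J'\}$, which is a union of cones of $\Sigma_s$. If the cone $\tau$ is not contained in $\Lambda$, the inequalities attached to $\tau$ hold nowhere on $Z'$, and $\Psi_\tau(\BQ_{Z'})=0$. If $\tau$ is contained in $\Lambda$, then these inequalities, with any $\epsilon$ as in Lemma \ref{tube}, cut out the preimage of a nonempty convex subset of $\Lambda$. In this case $R\Gamma(Z') = \Psi_0(\BQ_{Z'}) \to \Psi_\tau(\BQ_{Z'})$ is an isomorphism. So the diagram is constant on the cones of $\Lambda$ and zero elsewhere, and
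\[
\Psi(\BQ_{Z'}) \simeq R\Gamma(Z') \otimes i_0^!\BQ_\Lambda \simeq R\Gamma(Z')[-\dim Z'].
\]

For a torus $T'$ of dimension $e'$, the complex $R\Gamma(T')[-e']$ has weight $2l$ in degree $l+e'$, and $2l \leq l+e'$. Thus each of the three factors in (\ref{pieces}) has weights $\leq k$ in degree $k$. The same then holds for $\Tot\CH_0$.
\end{proof}

\begin{prop}\label{costalk}
We have $H^j(i_b^!\CG_a)=0$ for $j<m-c/2$.
\end{prop}

\begin{proof}
Let $V$ be a small neighborhood of $b$, contained in $N_i$ for all $i \in J$, on which $\rho \supset \rho(b)$. By Definition \ref{standard} (ii), the functions $(t_i,s_i)_{i \in J}$ define a submersion
\begin{equation}\label{subm}
V \to \BR^J \times \Ft_0
\end{equation}
of relative dimension $m-c$ which sends $b$ to $0$. For $b' \in V$ with image in the cone $(\sigma,\tau)$, set $\rho'(b') = p_b \cup p(\sigma,\tau)$. This set is adapted to $b'$. By Proposition \ref{model}, we may use $\rho'$ in place of $\rho$ to compute $\CG_a$ on $V$. Since $\rho'$ factors through (\ref{subm}), we deduce from (\ref{kunneth}) that
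\[
i_b^!\CG_a \simeq \Gr^W_{2a}\big( \Tot\CH_0 \otimes R\Gamma(T_1) \big)[a-(m-c)].
\]
A nonzero summand $\Gr^W_{2a'}H^k(\Tot\CH_0) \otimes H^l(T_1)$, with $a=a'+l$, contributes in degree $j = k-a'+m-c$. By Lemma \ref{total} we have $2a' \leq k$ and $k \geq c$. Hence $j \geq k/2+m-c \geq m-c/2$.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}
By (\ref{decomp}) and Proposition \ref{stalk}, we have $Rh_*\CK \simeq \bigoplus_a\CG_a[-a]$. Choose a subanalytic Whitney stratification of $B$ such that $\rho$ is constant on each stratum. Let $b$ lie in a stratum of dimension $e$, and let $c=c(J(b))$. Near $b$, this stratum is contained in the fiber of (\ref{subm}) over $0$. So $c \leq m-e$, and (\ref{pi}) gives
\[
\lfloor c/2 \rfloor \leq \pi(e), \qquad \pi(e)+e \leq \lceil (m+e)/2 \rceil \leq \lceil m-c/2 \rceil.
\]
Propositions \ref{stalk} and \ref{costalk} now show that $\CG_a$ satisfies (\ref{perv}). This proves (a).

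For every functor $\CN$ on $\CP$ there is a natural map $\CN(\emptyset) \to R\Gamma(B,\rho^*\CN)$. For $\CN=\rat\CH$, Proposition \ref{model} identifies it with the identity of $R\Gamma(X,\CK)$. So it is an isomorphism for each direct summand $\Gr^W_{2a}\CH$ as well. In other words, the decomposition
\[
H^k(X,\CK) = \bigoplus_a H^k(B,\CG_a[-a])
\]
is the splitting (\ref{split}) of the weight filtration on $H^k(X,\CK)$. By (a), the sum of the terms with index at most $a$ is $P_aH^k(X,\CK)$. Together with Corollary \ref{tate}, this proves (b). \qed

\section{Perverse numbers and examples}\label{Sec5}

\subsection{Euler characteristics}
For a locally standard map $h: X \to B$, set
\[
\chi_P(X,\CK;q) = \sum_{a,k}(-1)^k\dim\Gr^P_aH^k(X,\CK)\,q^a.
\]
For an independent set $I$, let $\nu_I$ be the number of connected components of $\{y_i=-1,\ i \in I\} \subset T_I$.

\begin{prop}\label{euler}
We have
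\[
\chi_P(X,\CK;q) = \sum_{I:\ \nu_I \neq 0}\nu_I\,(1-q)^{m-c(I)}\,e_I(q).
\]
Here $e_I = q^{|I|}$ for $\CK=\BQ_X$. For $\CK=\IC_X$, the polynomials $e_I$ and auxiliary polynomials $g_I$ are determined by $g_\emptyset=1$, by $\deg g_I<c(I)/2$ for $I \neq \emptyset$, and by
\[
e_I(q) = \sum_{J \subset I}(q-1)^{|I \setminus J|}g_J(q), \qquad e_I(q) = q^{c(I)}e_I(q^{-1}).
\]
\end{prop}

\begin{proof}
By Theorem \ref{thmB}, $\chi_P$ is the weight polynomial of $R\Gamma(X,\CK)$, where $q$ has weight $2$. We compute it with the filtration in the proof of Corollary \ref{tate}. This gives the formula, provided that each complex $E_z$ attached to $U_I$ has weight polynomial $e_I$. For $\CK=\BQ_X$ this was shown in the proof of Proposition \ref{hyp}.

For $\CK=\IC_X$, let $g_J$ be the weight polynomial of the stalk of $\IC_{Y(T_I,J)}$ at $(0,0,z)$. The degree bound follows from purity and the support condition for intersection complexes. The first identity follows from (\ref{braden}), by decomposing $A_z$ into tori. The second follows from (\ref{braden}), Verdier duality, and the symmetry exchanging $x$ and $\xi$. These conditions determine $g_I$ and $e_I$ by induction on $|I|$; in particular they do not depend on $z$.
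\end{proof}

This is a recursion of Kazhdan--Lusztig--Stanley type \cite{St}. It depends only on the matroid of the columns of the exchange matrix.

\subsection{Examples}
The cluster variety of type $A_3$ without frozen variables is
\[
x_1x_1' = 1+x_2, \qquad x_2x_2' = 1+x_1x_3, \qquad x_3x_3' = 1+x_2.
\]
It is not isolated, and it has one ordinary double point. We have $e_{\{i\}}=q$ for each $i$. For the intersection complex, $g_{\{1,3\}} = 1+q$ and $e_{\{1,3\}} = q+q^2$. Hence
\[
\chi_P(X,\BQ;q) = 1+q^2-q^3, \qquad \chi_P(X,\IC;q) = 1+q+q^2-q^3.
\]
Neither polynomial is palindromic up to sign. So both identities (\ref{PW}) and (\ref{PIWI}) hold here without any Lefschetz symmetry.

In type $D_4$ without frozen variables, the three leaves form an independent set $I$ with $c(I)=4$. The chart $U_I$ is an open subset of the fourfold $x_1\xi_1 = x_2\xi_2 = x_3\xi_3$, whose singularities are not isolated. The recursion gives $g_I = 1+4q$ and $e_I = q+3q^2+q^3$. This agrees with the description of the fourfold as the toric variety of the cone over a cube, whose $g$-polynomial is $1+4q$.

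\end{document}
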